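\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\MV}{MV}

\begin{document}

\title[Monge-Amp\`ere Measures for Real Compact Sets]{\bf Monge-Amp\`ere Measures and Sharp Bernstein-Markov Inequalities for Arbitrary Real Compact Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
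Let $K\subset\RR^n\subset\CC^n$ be any non-pluripolar compact set and $V_K$ its Siciak-Zaharjuta extremal function. We show that at almost every point of $K$ the derivatives of $V_K$ in the imaginary directions exist, form a norm, and equal the best constants in the Bernstein-Markov inequality. The volume of the dual unit ball gives the absolutely continuous part of $(dd^cV_K^*)^n$. If $V_K$ is continuous, this holds at every interior point. If $K$ satisfies an interior cone condition, the measure does not charge $\partial K$. This removes convexity from a theorem of Burns, Levenberg, Ma'u and R\'ev\'esz, and proves Baran's conjecture on Bernstein-Markov inequalities for convex bodies.
\end{abstract}

\maketitle

\section{Introduction.}

Write $L(\CC^n)$ for the plurisubharmonic (psh) functions on $\CC^n$ that are bounded above by $\log^+|z|+O(1)$. The Siciak-Zaharjuta extremal function of a compact set $K$ is
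$$V_K(z):=\sup\{u(z):u\in L(\CC^n),\ u\le0\text{ on }K\},$$
and $V_K^*$ denotes its upper semicontinuous regularization. We call $K$ \emph{regular} if $V_K$ is continuous. With $dd^c=2i\partial\bar\partial$, a non-pluripolar $K$ carries the Monge-Amp\`ere measure
$$\mu_K:=(dd^cV_K^*)^n,$$
of total mass $(2\pi)^n$.

Throughout, $K\subset\RR^n$. The interior $K^o$, the boundary $\partial K$, Lebesgue measure $dx$ and the words ``almost every'' all refer to $\RR^n$. For $x\in K$ and $y\in\RR^n$ we consider two quantities. The first is
\begin{equation}\label{db}
\delta_B(x,y):=\lim_{t\to0^+}\frac{V_K(x+ity)}{t},
\end{equation}
when the limit exists. The second is the Bernstein-Markov pseudometric
$$\delta_M(x,y):=\sup\Bigl\{\frac{|D_yp(x)|}{\deg p\,\sqrt{1-p(x)^2}}:\ \|p\|_K<1,\ \deg p\ge1\Bigr\},$$
where $p$ runs over real polynomials. For $K=[-1,1]$ both are $|y|/\sqrt{1-x^2}$, and $\mu_K=2\,dx/\sqrt{1-x^2}$.

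Burns, Levenberg, Ma'u and R\'ev\'esz \cite{blmr} proved the following for a convex body $K$. The limit \eqref{db} exists on $K^o$, the measure $\mu_K$ does not charge $\partial K$, and its density is
\begin{equation}\label{density}
\lambda(x)=n!\vol\bigl(\{y:\delta_B(x,y)\le1\}^*\bigr),
\end{equation}
where $E^*$ is the polar of $E$. Our main result treats every compact set, and also identifies $\delta_B$ with $\delta_M$.

\begin{theorem}\label{main}
Let $K\subset\RR^n$ be compact and non-pluripolar.

{\rm(a)} For almost every $x\in K$, $\delta_M(x,\cdot)$ is a norm and
\begin{equation}\label{expansion}
V_K(x+z)=\delta_M(x,\Im z)+o(|z|)\qquad\text{as }z\to0\text{ in }\CC^n,
\end{equation}
and the same holds for $V_K^*$. In particular, at such $x$ the limit \eqref{db} exists for all $y$ and $\delta_B(x,y)=\delta_M(x,y)$. The absolutely continuous part of $\mu_K$ has density \eqref{density} on $K$.

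{\rm(b)} If $K$ is regular, then \eqref{expansion} holds at every $x\in K^o$. Moreover $\delta_B=\delta_M$ is continuous on $K^o\times\RR^n$, and $\mu_K=\lambda\,dx$ on $K^o$ with $\lambda$ continuous.

{\rm(c)} The points of $\partial K$ that belong to some convex body contained in $K$ form a set of $\mu_K$-measure zero.
\end{theorem}

In (a) the set $K$ need not have interior points. Examples in section \ref{sec:boundary} show that regularity cannot be dropped from (b), and that the set in (c) cannot be replaced by all of $\partial K$. A compact union of convex bodies is regular, so (b) and (c) give the following.

\begin{corollary}\label{cone}
Let $K$ be a compact set which is a union of convex bodies, for instance the closure of a bounded Lipschitz domain. Then $\delta_B$ exists and equals $\delta_M$ on $K^o\times\RR^n$, $\mu_K(\partial K)=0$, and $\mu_K$ has the continuous density \eqref{density} on $K^o$.
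\end{corollary}

Formula \eqref{density} goes back to Bedford and Taylor \cite{bt}. They proved it for symmetric convex bodies, and showed for general $K$ that $\mu_K$ is absolutely continuous on $K^o$. The extension in \cite{blmr} rests on a foliation by complex ellipses, which depends on convexity. For non-convex sets, densities have been computed or estimated in particular examples \cite{ss,lm}.

Baran \cite{bar1,bar2} proved that $\delta_M$ is bounded by the lower limit in \eqref{db}. This gives equality for symmetric convex bodies, and he conjectured equality for all convex bodies; see the end of \cite{blmr} and \cite[Conjecture 3]{rev}. Theorem \ref{main}(b) contains this conjecture. For $n=1$ the sharp inequality at interior points of general compact sets is due to Baran and to Totik \cite{tot}. Recently Huang \cite{huang} used polynomial wave packets to find the local limit of Christoffel-Darboux kernels on symmetric convex bodies. His packets are products of Chebyshev ridge polynomials. Ours come from the $\bar\partial$-equation and need neither symmetry nor convexity.

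Section \ref{sec:review} collects the pluripotential theory we need. Section \ref{sec:regular} proves (b), first the existence of $\delta_B$ and then the sharpness of Baran's inequality. Section \ref{sec:main} deduces (a) by a blow-up argument, in which Minkowski's inequality for mixed volumes identifies the limit. Section \ref{sec:boundary} proves (c) and closes with examples and remarks on Bernstein-Markov inequalities.

\section{Review of pluripotential theory.}\label{sec:review}

We write $z=x+iy$, $B(a,r)$ for an open ball in $\CC^n$, and $B_\RR(a,r)$ for an open ball in $\RR^n$. The letter $C$ denotes constants that may change from line to line. We make repeated use of the pluriharmonic function
$$q(z):=-\Re(z\cdot z)=|y|^2-|x|^2=2|y|^2-|z|^2 .$$

The following facts can be found in \cite{bt82,kli}. The function $V_K$ is lower semicontinuous and equals $V_K^*$ almost everywhere in $\CC^n$. If $K_j\searrow K$, then $V_{K_j}\nearrow V_K$. The set $K$ is regular if and only if $V_K^*=0$ on $K$. Convex bodies are regular, hence so is every compact union of convex bodies. For locally bounded psh functions, the measure $dd^cu_1\wedge\dots\wedge dd^cu_n$ is weakly continuous under locally uniform convergence and under almost everywhere increasing convergence. The Chern-Levine-Nirenberg inequality gives
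\begin{equation}\label{cln}
(dd^cu)^n(B(a,r))\le C_n\bigl(\sup\nolimits_{B(a,2r)}u\bigr)^n\qquad(u\ge0).
\end{equation}
With an integration by parts, it also gives the following stability property. If the $u_k$ are locally uniformly bounded and $\chi$ is a test function, then $\int\chi\,dd^cu_1\wedge\dots\wedge dd^cu_n$ changes by $O(\epsilon)$ when one factor is replaced by a psh function within $\epsilon$ of it near the support of $\chi$.

Near $(-1,1)$ one has $V_{[-1,1]}(\zeta)=|\Im\arccos\zeta|$, and the extremal function of a cube is the maximum of those of its edges. Compare $K$ with a small cube inside it and a large cube around it. For each $x_0\in K^o$ we obtain $r,c,C>0$ such that $\bar B_\RR(x_0,2r)\subset K$ and
\begin{equation}\label{twosided}
c|y|\le V_K(z)\le C|y|\qquad\text{on }\bar B(x_0,2r).
\end{equation}
If $p$ is real and $\|p\|_K<1$, then $V_K\ge(\deg p)^{-1}V_{[-1,1]}\circ p$. Differentiating at $x\in K$ gives Baran's inequality
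\begin{equation}\label{baran}
\delta_M(x,y)\le\liminf_{t\to0^+}\frac{V_K(x+ity)}t .
\end{equation}
As a supremum of seminorms that includes those coming from linear polynomials, $\delta_M(x,\cdot)$ is a norm whenever it is finite.

Let $h_\Omega$ be the support function of a convex body $\Omega\subset\RR^n$, viewed as the psh function $h_\Omega(\Im z)$. A norm $H$ is the support function of $\{H\le1\}^*$. For smooth convex $f(y)$ we have $(dd^cf)^n=n!\det(D^2f)\,dx\,dy$, and the real Monge-Amp\`ere measure of $h_\Omega$ is a point mass $\vol\Omega$ at the origin. Approximation and polarization give the identities (cf.\ \cite{bt})
\begin{equation}\label{mixed}
\begin{split}
(dd^ch_\Omega)^n&=n!\vol(\Omega)\,dx,\\
dd^ch_{\Omega'}\wedge(dd^ch_\Omega)^{n-1}&=n!\MV(\Omega',\Omega,\dots,\Omega)\,dx
\end{split}
\end{equation}
between measures carried by $\RR^n$. Here $\MV$ is the mixed volume.

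Replacing each factor $u(z)$ by $u(x+tz)/t$ turns a mixed Monge-Amp\`ere measure $\nu$ into $E\mapsto t^{-n}\nu(x+tE)$. Consequently, if $V_K^*(x+z)=h_\Omega(\Im z)+o(|z|)$, then
\begin{equation}\label{derivative}
\lim_{t\to0^+}\frac{\mu_K(B(x,t))}{\vol B_\RR(x,t)}=n!\vol\Omega .
\end{equation}

Finally we need a variant of \cite[Lemma 2.1]{bt}.

\begin{lemma}\label{compare}
Let $0\le u\le v$ be locally bounded psh functions, and let $T=dd^cu_2\wedge\dots\wedge dd^cu_n$ with the $u_k$ locally bounded and psh. Then $dd^cu\wedge T\le dd^cv\wedge T$ on $\{v=0\}$.
\end{lemma}

\begin{proof}
Let $F\subset\{v=0\}$ be compact. The functions $v_\epsilon=\max(u+\epsilon,v)$ tend uniformly to $v$, and $v_\epsilon=u+\epsilon$ on the neighborhood $\{v<\epsilon\}$ of $F$. Hence
$$(dd^cu\wedge T)(F)=\limsup_{\epsilon\to0}(dd^cv_\epsilon\wedge T)(F)\le(dd^cv\wedge T)(F).\qedhere$$
\end{proof}

\section{Regular sets.}\label{sec:regular}

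In this section $K$ is regular and $V:=V_K$. The first step below adapts Walsh's translation argument \cite{wal}. The function $q$ lets us obtain a multiplicative error instead of an additive one.

\begin{proposition}\label{limit}
The limit \eqref{db} exists and is continuous on $K^o\times\RR^n$. For each $x_0\in K^o$, $\delta_B(x_0,\cdot)$ is a norm and
\begin{equation}\label{strong}
V(x+iy)=\delta_B(x_0,y)+o(|y|)\qquad\text{as }x+iy\to x_0 .
\end{equation}
\end{proposition}

\begin{proof}
Assume $x_0=0$, take $r,c,C$ as in \eqref{twosided}, and let $\omega$ be the modulus of continuity of $V$ on $\bar B(0,2r)$.

{\sl Step 1}: for real $x,x',y$ of length at most $r$,
\begin{equation}\label{equi}
|V(x'+iy)-V(x+iy)|\le C\omega(|x-x'|)\,|y| .
\end{equation}
Let $x\ne x'$, $\epsilon:=2\omega(|x-x'|)/r^2$ and $A:=2r/c$. By \eqref{twosided},
$$q(z)\le AV(x+z)-|z|^2\qquad\text{for }|z|\le r .$$
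Thus the psh function
$$u(z):=\frac{V(x'+z)+\epsilon q(z)}{1+\epsilon A}$$
satisfies $u(z)<V(x+z)$ on $|z|=r$. Also $u\le0$ on $B_\RR(0,r)$. The function equal to $\max(u(z),V(x+z))$ on $B(0,r)$ and to $V(x+z)$ elsewhere is therefore in $L(\CC^n)$, and it is nonpositive on $K-x$. Hence $u(z)\le V(x+z)$ for $|z|\le r$. Since $q(iy)\ge0$, we get
$$V(x'+iy)\le(1+\epsilon A)V(x+iy).$$
Now \eqref{equi} follows from \eqref{twosided} and symmetry in $x,x'$.

{\sl Step 2}: for small $|y|$ put
$$F(y):=\max_{|x|\le r}\,(V+q)(x+iy).$$
At a maximum point $V(x+iy)-|x|^2\ge V(iy)\ge0$, so $|x|^2\le C|y|$. By \eqref{equi},
\begin{equation}\label{FV}
0\le F(y)-V(iy)\le C\omega(C|y|^{1/2})|y|+|y|^2=o(|y|).
\end{equation}
For small $|y|$ the maximum points lie in $B_\RR(0,r/4)$. So for $z$ near $0$,
$$F(\Im z)=\max\{(V+q)(z+a):a\in\RR^n,\ |a|\le r/2\}.$$
The right side is continuous and psh, and the left side is independent of $\Re z$. Hence $F$ is convex near $0$.

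As $F(0)=0$, we have $F(y)=H(y)+o(|y|)$ with $H$ sublinear. By \eqref{FV} and \eqref{equi}, $V(x+iy)=H(y)+o(|y|)$ as $x+iy\to0$. Thus $\delta_B(0,\cdot)$ exists and equals $H$. It is a norm because $H\ge c|y|$ and $V(\bar z)=V(z)$. Finally, \eqref{equi} gives $|\delta_B(x,y)-\delta_B(x',y)|\le C\omega(|x-x'|)|y|$ for $x,x'$ near $0$.
\end{proof}

Next we construct polynomials that are close to a Gaussian wave packet of prescribed frequency. Cutting off a local holomorphic function and correcting it by H\"ormander's theorem is the usual way of producing peak sections. What makes it work here is the lower bound in \eqref{strong}.

\begin{proposition}\label{sharp}
Let $x_0\in K^o$, and let $\xi$ be an interior point of $\{y:\delta_B(x_0,y)\le1\}^*$. For all large $m$ there are real polynomials $p_m$ with
$$\deg p_m\le m,\qquad\|p_m\|_K<1,\qquad\tfrac1m\nabla p_m(x_0)\to\xi .$$
Consequently $\delta_M=\delta_B$ on $K^o\times\RR^n$.
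\end{proposition}

\begin{proof}
Assume $x_0=0$. There is $\eta>0$ with $\xi\cdot y\le\delta_B(0,y)-2\eta|y|$ for all $y$. By \eqref{strong} we can choose $0<r\le\eta/2$ so that $V(z)\ge\xi\cdot y+\eta|y|$ on $B(0,r)$. Put $\phi(z):=-i\xi\cdot z-z\cdot z$. Then
$$\Re\phi(z)=\xi\cdot y+2|y|^2-|z|^2\le V(z)-|z|^2\qquad\text{on }B(0,r).$$
Take $\chi\in C_c^\infty(B(0,r))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,r/2)$, and set $\kappa:=r^2/16$. The $\bar\partial$-closed form $g:=e^{m\phi}\bar\partial\chi$ satisfies
$$|g|\le Ce^{m(V-4\kappa)},$$
where constants do not depend on $m$. By H\"ormander's theorem \cite[Theorem 4.4.2]{hor}, applied with the psh weight $2mV$, there is $u$ with $\bar\partial u=g$ and
\begin{equation}\label{hor}
\int_{\CC^n}\frac{|u|^2e^{-2mV}}{(1+|z|^2)^2}\le\int_{\CC^n}|g|^2e^{-2mV}\le Ce^{-8\kappa m}.
\end{equation}
The function $P:=\chi e^{m\phi}-u$ is entire, and $\int|P|^2(1+|z|^2)^{-m-2}<\infty$. So $P$ is a polynomial of degree less than $m+2-n$, hence at most $m$.

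By continuity, there is $0<s<r/2$ such that $V\le\kappa$ on $B(a,s)$ for all $a\in K$. The Bochner-Martinelli formula and \eqref{hor} give
$$|u(a)|\le C\Bigl(\|u\|_{L^2(B(a,s))}+\sup_{B(a,s)}|g|\Bigr)\le Ce^{-3\kappa m}\qquad(a\in K).$$
Since $u$ is holomorphic on $B(0,s)$, also $|\nabla u(0)|\le Ce^{-3\kappa m}$. On $\RR^n$ we have $|\chi e^{m\phi}|\le1$. Therefore
$$\|P\|_K\le1+Ce^{-3\kappa m},\qquad\nabla P(0)=-im\xi+o(1),$$
and $p_m(x):=-(1-1/m)\Im P(x)$, $x\in\RR^n$, has the required properties.

It follows that $\delta_M(0,y)\ge\xi\cdot y$. Taking the supremum over $\xi$ gives $\delta_M\ge\delta_B$, and \eqref{baran} is the opposite inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
The two propositions give \eqref{expansion} and the continuity of $\delta_B=\delta_M$, hence that of $\lambda$. By \eqref{cln} and \eqref{twosided}, $\mu_K(B(x,t))\le Ct^n$ for small $t$, locally uniformly in $x\in K^o$. So $\mu_K$ is absolutely continuous on $K^o$, and \eqref{derivative} shows that its density is $\lambda$.
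\end{proof}

\section{Main result.}\label{sec:main}

Now let $K\subset\RR^n$ be any non-pluripolar compact set. Write $V:=V_K^*$, $\mu:=\mu_K$ and
$$K_j:=\{x\in\RR^n:\dist(x,K)\le1/j\}.$$
Each $K_j$ is a union of balls, hence regular, and $K\subset K_j^o$. Denote by $V_j$, $\mu_j$, $\delta_j$ and $\lambda_j$ its extremal function, measure, Bernstein-Markov pseudometric and density. Then $V_j\nearrow V_K$ and $\mu_j\to\mu$ weakly.

A polynomial with $\|p\|_K<1$ has $\|p\|_{K_j}<1$ for large $j$. Hence $\delta_j\nearrow\delta_M$ on $K\times\RR^n$. Until the end of the proof we \emph{define} $\lambda:=\sup_j\lambda_j$ on $K$. Wherever $\delta_M(x,\cdot)$ is finite,
$$\lambda(x)=n!\vol(\{y:\delta_M(x,y)\le1\}^*).$$

For $N=1,2,\dots$ put
$$G_N:=\{x\in K:V_K(x+z)\le N|z|\text{ for all }z\in\CC^n\}.$$

\begin{lemma}\label{lip}
The sets $G_N$ are compact, and they cover almost all of $K$.
\end{lemma}

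\begin{proof}
First let $E\subset\RR$ be compact and of positive length. Let $\nu$ be its equilibrium probability measure and $\nu^*$ the Hardy-Littlewood maximal function of $\nu$. The function $g:=V_E^*$ differs from $\int\log|\zeta-t|\,d\nu(t)$ by a constant. For almost every $s\in E$ we have $g(s)=0$ and $\nu^*(s)<\infty$. For such $s$, the mean of $g$ over the circle $|\zeta-s|=r$ is
$$\int_0^r\nu([s-\rho,s+\rho])\,\frac{d\rho}\rho\le2r\nu^*(s).$$
Since $g\ge0$ is subharmonic, Poisson's inequality with $r=2|\zeta|$ gives
\begin{equation}\label{onedim}
V_E(s+\zeta)\le12\nu^*(s)|\zeta|\qquad(\zeta\in\CC).
\end{equation}

For $0\le k\le n$, define $G_{k,N}$ as we defined $G_N$, but with $z$ restricted to $\CC^k\times\{0\}$. These sets are compact because $V_K$ is lower semicontinuous, and $G_{0,N}=K$. It suffices to show that almost every point of $G_{k,N}$ lies in some $G_{k+1,N'}$.

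Fix $x\in\RR^n$ such that $E:=\{s\in\RR:x+se_{k+1}\in G_{k,N}\}$ has positive length. Let $z'\in\CC^k\times\{0\}$, and let $u\in L(\CC^n)$ be nonpositive on $K$. Then $\zeta\mapsto u(x+z'+\zeta e_{k+1})-N|z'|$ is nonpositive on $E$, so it is at most $V_E$. Thus
$$V_K(x+z'+\zeta e_{k+1})\le N|z'|+V_E(\zeta).$$
By \eqref{onedim}, $x+se_{k+1}\in\bigcup_{N'}G_{k+1,N'}$ for almost every $s\in E$. Fubini's theorem completes the proof.
\end{proof}

Fix a nonempty $G=G_N$. Then
\begin{equation}\label{distG}
0\le V_j\le V\le N\dist(\cdot,G)\qquad\text{on }\CC^n .
\end{equation}
By \eqref{baran}, $\delta_M(x,y)\le N|y|$ for $x\in G$, so $\lambda$ is bounded on $G$. The next lemma shows that mass of $\mu_j$ lying outside $G$ does not accumulate on $G$.

\begin{lemma}\label{mass}
On $G$ we have $\mu\le\lambda\,dx$.
\end{lemma}

\begin{proof}
Let $x_0\in G$ and $t>0$. For $x\in B_\RR(x_0,t)\setminus G$ put $\rho(x):=\dist(x,G)<t$. By \eqref{cln} and \eqref{distG}, $\mu_j(B(x,\rho(x)))\le C\rho(x)^n$, with $C$ independent of $j$. The balls $B_\RR(x,\rho(x)/5)$ lie in $B_\RR(x_0,2t)\setminus G$. By Vitali's covering lemma, a disjoint subfamily of them covers $B_\RR(x_0,t)\setminus G$ after fivefold enlargement. As $\mu_j$ is carried by $\RR^n$,
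$$\mu_j(B(x_0,t)\setminus G)\le C\vol(B_\RR(x_0,2t)\setminus G).$$
On $G$ we have $\mu_j=\lambda_j\,dx\le\lambda\,dx$, by Theorem \ref{main}(b). Letting $j\to\infty$,
$$\mu(B(x_0,t))\le\int_{G\cap B_\RR(x_0,t)}\lambda\,dx+C\vol(B_\RR(x_0,2t)\setminus G).$$
The right side is at most $Ct^n$, so $\mu|_G$ is absolutely continuous. Lebesgue's differentiation theorem then bounds its density by $\lambda$.
\end{proof}

The blow-ups of $V$ will be identified by the following Liouville theorem.

\begin{proposition}\label{liouville}
Let $\Omega$ be a convex body with $\Omega=-\Omega$, and put $h:=h_\Omega(\Im z)$ and $T:=(dd^ch)^{n-1}$. Suppose that $v$ is psh on $\CC^n$ and that
$$h\le v\le N|y|,\qquad dd^cv\wedge T\le(dd^ch)^n .$$
Then $v=h$.
\end{proposition}

\begin{proof}
{\sl Step 1: we may assume that $v$ is continuous.} Convolve $v$ in the variable $x$ with a smooth, compactly supported probability density. The hypotheses are preserved, because $h$ and $T$ are invariant under real translations. It is enough to prove the conclusion for all such convolutions.

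After convolution the second derivatives of $v$ in $x$ are bounded by $C|y|$. Subharmonicity in $z_k$ then gives $\partial^2v/\partial y_k^2\ge-C|y|$ as distributions. So locally, for a suitable $C$, the mollifications of $v+C|z|^2$ are uniformly bounded and convex in each real variable separately. They are therefore uniformly Lipschitz on smaller sets. Since they converge pointwise, $v$ is continuous.

{\sl Step 2: $v=h$ on the support of $T$.} Put $w:=v-h\ge0$. Then $dd^cw\wedge T\le0$. Also $w\,dd^ch\wedge T=0$, since $w$ vanishes on $\RR^n$. Choose $c>0$ with $h\ge c|y|$. For $R>0$ set $A:=4R/c$ and
$$\psi:=R^2-|x|^2+2|y|^2,\qquad
\chi:=\begin{cases}\max(\psi-Ah,0),&|y|<R,\\0,&|y|\ge R.\end{cases}$$
We have $\psi<Ah$ for $R/2\le|y|\le R$, and $dd^c\psi=\frac12dd^c|z|^2$. So $\chi$ is continuous with compact support, and $\chi+Ah$ is psh on $\CC^n$ and equals $\psi$ on $\{\chi>0\}$. Both $\chi$ and $w$ are differences of continuous psh functions, so we may integrate by parts:
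\begin{align*}
0\ge\int\chi\,dd^cw\wedge T&=\int w\,dd^c\chi\wedge T=\int w\,dd^c(\chi+Ah)\wedge T\\
&\ge\frac12\int_{\{\chi>0\}}w\,dd^c|z|^2\wedge T .
\end{align*}
Every bounded set lies in $\{\chi>0\}$ once $R$ is large. Hence $w$ vanishes on the support of the trace measure $dd^c|z|^2\wedge T$, which is the support of $T$.

{\sl Step 3.} The function $y\mapsto\sup_xv(x+iy)$ is convex. This is the three lines theorem, applied to $\zeta\mapsto v(x+iy_0+\zeta(y_1-y_0))$ on $0\le\Im\zeta\le1$. Therefore
$$\tilde h(y):=\sup\{v(x+ity)/t:x\in\RR^n,\ t>0\}$$
is convex and positively homogeneous, and $h\le v\le\tilde h\le N|y|$. So $\tilde h$ is the support function of a convex body $\Omega'\supset\Omega$.

The support of $T$ is invariant under real translations and positive dilations. By Step 2, $\tilde h=h$ on it. Thus $\tilde hT=hT$, and $dd^c\tilde h\wedge T=(dd^ch)^n$. By \eqref{mixed} and Minkowski's first inequality \cite[Theorem 7.2.1]{sch},
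$$(\vol\Omega)^n=\MV(\Omega',\Omega,\dots,\Omega)^n\ge\vol\Omega'\,(\vol\Omega)^{n-1}.$$
Hence $\Omega'=\Omega$ and $v=h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
By Lemma \ref{lip} it suffices to consider almost every point of one set $G=G_N$. Put
$$\nu_j:=dd^cV\wedge(dd^cV_j)^{n-1}.$$
Since $0\le V_j\le V$ and $V=0$ on $G$, repeated use of Lemma \ref{compare} gives $\nu_j\le\mu$ on $G$. By Lemma \ref{mass},
\begin{equation}\label{nuj}
\nu_j\le\lambda\,1_G\,dx+\sigma_j,\qquad\sigma_j:=\nu_j|_{\CC^n\setminus G}.
\end{equation}
The Radon measures $\sigma_j$ and $1_G\,dx$ on $\CC^n$ are mutually singular. By Besicovitch's differentiation theorem, $\sigma_j(B(x_0,t))=o(t^n)$ as $t\to0$, for almost every $x_0\in G$ and all $j$. Fix such an $x_0$ which is also a density point of $G$ and a Lebesgue point of $\lambda1_G$.

Set $h(z):=\delta_M(x_0,y)$, $h_j(z):=\delta_j(x_0,y)$ and
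$$v_t(z):=\frac{V(x_0+tz)}t,\qquad v_{j,t}(z):=\frac{V_j(x_0+tz)}t .$$
By Dini's theorem, $h_j\to h$ locally uniformly. By Theorem \ref{main}(b), $v_{j,t}\to h_j$ locally uniformly as $t\to0$. Since $x_0$ is a density point, \eqref{distG} gives
$$v_{j,t}\le v_t\le N|y|+o(1),$$
locally uniformly as $t\to0$. So every sequence $t\to0$ has a subsequence along which $v_t$ converges in $L^1_{\rm loc}$ to a psh function $v$, and $h\le v\le N|y|$.

Along this subsequence, for fixed $j$,
\begin{equation}\label{conv}
dd^cv_t\wedge(dd^cv_{j,t})^{n-1}\to dd^cv\wedge(dd^ch_j)^{n-1}\quad\text{weakly}.
\end{equation}
Indeed, this is clear if $v_{j,t}$ and $h_j$ are both replaced by one fixed mollification of $h_j$. By the stability property after \eqref{cln}, the error made in this replacement is arbitrarily small, uniformly for small $t$.

The left side of \eqref{conv} is the measure $E\mapsto t^{-n}\nu_j(x_0+tE)$. By \eqref{nuj} and the choice of $x_0$, its limit is at most $\lambda(x_0)\,dx$, which equals $(dd^ch)^n$ by \eqref{mixed}. Letting $j\to\infty$ we obtain
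$$dd^cv\wedge(dd^ch)^{n-1}\le(dd^ch)^n,$$
and Proposition \ref{liouville} gives $v=h$.

Thus $v_t\to h$ in $L^1_{\rm loc}$ as $t\to0$. By Hartogs' lemma, $v_t\le h+o(1)$ locally uniformly. In the other direction,
$$v_t(z)\ge V_K(x_0+tz)/t\ge v_{j,t}(z)=h_j(z)+o(1)$$
for every $j$. This proves \eqref{expansion} at $x_0$ for both $V_K$ and $V_K^*$. In particular $\delta_B(x_0,\cdot)=\delta_M(x_0,\cdot)$, so $\lambda(x_0)$ is given by \eqref{density}. By \eqref{derivative}, the derivative of $\mu$ with respect to $dx$ equals $\lambda$ almost everywhere on $K$.
\end{proof}

\section{Mass on the boundary.}\label{sec:boundary}

For psh functions $u,v$ of the form $\log^+|z|+O(1)$, let
$$\mathcal E(u,v):=\sum_{k=0}^n\int_{\CC^n}(u-v)\,(dd^cu)^k\wedge(dd^cv)^{n-k}$$
be the Monge-Amp\`ere energy. Each of the $n+1$ measures has mass $(2\pi)^n$. We use the cocycle identity
$$\mathcal E(u,w)=\mathcal E(u,v)+\mathcal E(v,w),$$
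which comes from integration by parts on $\PP^n$; see \cite{bb}.

\begin{proposition}\label{star}
Let $S\subset\RR^n$ be compact and star-shaped with respect to every point of $\bar B_\RR(0,\rho)$, where $\rho>0$. Then $\mu_S(\partial S)=0$.
\end{proposition}

\begin{proof}
The set $S$ is a union of convex bodies, so $V:=V_S$ is continuous. Write $\mu:=\mu_S$, and fix exponents $1-1/n<\beta<\gamma<1$.

{\sl Step 1: dilations.} For $s\ge1$ put $u^s(z):=u(sz)$, and let $\ell:=\log^+|z|$. A change of variables gives $\mathcal E(V^s,\ell^s)=\mathcal E(V,\ell)=-\mathcal E(\ell,V)$. By the cocycle identity,
$$\mathcal E(V^s,V)=\mathcal E(\ell^s,\ell)\le(n+1)(2\pi)^n\log s .$$
Since $s^{-1}S\subset S$, we have $V^s\ge V$, and every term of $\mathcal E(V^s,V)$ is nonnegative. The term $k=0$ yields
\begin{equation}\label{dilate}
\int V(sx)\,d\mu(x)\le C\log s .
\end{equation}

{\sl Step 2: translations.} The function
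$$f(a):=\int V(x+a)\,d\mu(x),\qquad a\in\CC^n,$$
is continuous, psh and of logarithmic growth. Let $a$ be real with $t:=|a|/\rho\le1/2$. Then $(1-t)S\subset S-a$, so $V(z+a)\le V(z/(1-t))$, and \eqref{dilate} gives $f(a)\le C|a|$. Together with the growth bound, this shows that $f(a)\le C|a|^\gamma$ for all real $a$.

For $a=a'+ia''$, the subharmonic function $\zeta\mapsto f(a'+\zeta a'')$ has logarithmic growth. In the upper half-plane it is therefore majorized by its Poisson integral. At $\zeta=i$ this gives
\begin{equation}\label{translate}
f(a)\le\frac1\pi\int_\RR\frac{f(a'+sa'')}{1+s^2}\,ds\le C|a|^\gamma\qquad(a\in\CC^n).
\end{equation}

{\sl Step 3: covering.} For small $\epsilon>0$ let $W(x):=\sup_{B(x,2\epsilon)}V$. Since $V\ge0$ is subharmonic, $W(x)$ is at most a constant times the mean of $V$ over $B(x,4\epsilon)$. By \eqref{translate}, $\int W\,d\mu\le C\epsilon^\gamma$, and so
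$$\mu(\{W>\epsilon^\beta\})\le C\epsilon^{\gamma-\beta}.$$

Put $t:=\epsilon/\rho$. By star-shapedness, the open $\epsilon$-neighborhood of $\partial S$ in $\RR^n$ lies in $(1+t)S\setminus(1-t)S$, so its volume is at most $C\epsilon$. A maximal $\epsilon$-separated subset of $\partial S\cap\{W\le\epsilon^\beta\}$ thus has at most $C\epsilon^{1-n}$ points. The balls of radius $\epsilon$ about these points cover that set, and each has mass at most $C\epsilon^{n\beta}$ by \eqref{cln}. Hence
$$\mu(\partial S)\le C\epsilon^{\gamma-\beta}+C\epsilon^{1-n+n\beta}.$$
Both exponents are positive, and we let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
For each closed real ball $D\subset K$ with rational center and radius, let
$$S_D:=\{x\in K:\conv(D\cup\{x\})\subset K\}.$$
This set is compact and star-shaped with respect to every point of $D$. The union of these countably many sets is the union of all convex bodies contained in $K$. We have $0\le V_K^*\le V_{S_D}$, so Lemma \ref{compare} gives $\mu_K\le\mu_{S_D}$ on $S_D$. Since $\partial K\cap S_D\subset\partial S_D$, Proposition \ref{star} shows that $\mu_K(\partial K\cap S_D)=0$.
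\end{proof}

\begin{remark}
The hypotheses in (b) and (c) cannot be omitted.

For (b), let $D$ be the closed unit disk in $\RR^2$ and $K:=D\cup([-2,2]\times\{0\})$. For $0<\epsilon<1$ the function $(1-\epsilon)V_D+\epsilon\log|z_2|$ is in $L(\CC^2)$ and is nonpositive on $K$. Hence $V_K=V_D$ off the line $z_2=0$, and $\delta_B(0,y)=|y|$ whenever $y_2\ne0$. But Bernstein's inequality on the two coordinate axes gives $\delta_M(0,y)\le|y_1|/2+|y_2|$, which is less than $|y|$ for $y$ near $e_1$. So \eqref{expansion} fails at the interior point $0$.

For (c), the product of $n$ copies of the middle-thirds Cantor set is regular and equals its own boundary. Its Monge-Amp\`ere measure is purely singular.

We do not know whether the exceptional points of (a) that lie in $K^o$ always form a pluripolar set.
\end{remark}

We finish with the consequences for Bernstein-Markov inequalities. For a convex body $K$, let $b^*(x,y)$ be the largest $b$ for which some ellipse $\theta\mapsto a\cos\theta+by\sin\theta+x-a$ lies in $K$. By \cite[Theorem 4.1]{blmr}, $\delta_B=1/b^*$ on $K^o$. Proposition \ref{sharp} and \eqref{baran} now show that the inscribed ellipse method of Sarantopoulos \cite{sar} is sharp at every interior point and in every direction.

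\begin{corollary}
Let $K\subset\RR^n$ be a convex body, $x\in K^o$ and $y\ne0$. Then
$$\delta_M(x,y)=\lim_{m\to\infty}\frac1m\sup_{\deg p\le m,\ \|p\|_K\le1}|D_yp(x)|=\frac1{b^*(x,y)} .$$
\end{corollary}

Baran \cite{bar2} also stated his conjecture in terms of volumes. Let $\widetilde G(K,x)$ be the convex hull of the vectors $\nabla p(x)/(\deg p\sqrt{\|p\|_K^2-p(x)^2})$. The conjecture is that $\lambda(x)=n!\vol\widetilde G(K,x)$ for every convex body $K$. The support function of $\widetilde G(K,x)$ is $\delta_M(x,\cdot)$. So by Theorem \ref{main} this identity holds at every interior point of a regular set, and at almost every point of any non-pluripolar compact set. R\'ev\'esz \cite[Corollary 2]{rev} showed, using the triangle, that it is incompatible with a gradient estimate conjectured by Sarantopoulos and himself \cite[Conjecture 2]{rev}. That conjecture is therefore false.

\end{document}
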